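\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Real Del Pezzo Fibrations.\\ A Short Proof of Koll\'ar's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main result of \cite{K4}, which describes the real points of a threefold fibered over a curve in rational surfaces. The original proof rests on a classification of singular, possibly nonnormal, Del Pezzo surfaces. Here that classification is replaced by one application of Serre duality.

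\begin{thm}[Koll\'ar]\label{main}
Let $X\to C$ be a surjective morphism from a smooth projective real threefold to a real curve, with geometrically rational general fiber. If $X(\R)$ is orientable, then each of its components $M$ has the form
$$
M\sim N\ \#\ a\R\p^3\ \#\ b(S^1\times S^2),\qquad a,b\geq 0,
$$
with $N$ of one of three kinds:
\begin{enumerate}
\item a connected sum of lens spaces,
\item a Seifert fiber space over a surface,
\item a torus bundle over $S^1$, or a manifold doubly covered by one.
\end{enumerate}
\end{thm}

\begin{say}[Reduction to Del Pezzo fibrations]\label{red}{\ }

We start from the same two published results as \cite{K4}. No result of \cite{K4} itself is used.

We may take $C$ smooth. The minimal model program over $\R$, relative to $C$, gives a birational map $\rho:X\dashrightarrow Y$ to a Mori fiber space. By \cite[1.2]{K2} and the description of the singularities and of the individual steps in \cite[Sec.\ 1]{K2}, the following hold.
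\begin{enumerate}
\item $Y$ is projective, terminal and $\Q$-factorial over $\R$, and $K_Y$ is Cartier at every real point.
\item $\rho$ is defined at every real point of $X$.
\item Discard the isolated points of $Y(\R)$ and separate the local branches at the singular points. This gives a closed orientable PL 3--manifold $W$ and a finite map $w:W\to Y(\R)$, which is a homeomorphism over the smooth locus. Let $W_M$ be the union of the components of $W$ that map into $\rho(M)$. Then $M$ is a connected sum of the components of $W_M$ and of copies of $\R\p^3$ and $S^1\times S^2$.
\end{enumerate}

Suppose that $Y$ is a conic bundle over a surface. By (2), blowing up $X$ away from its real points makes the map from $X$ to this surface a morphism. The second result \cite[1.1]{K3} says that (\ref{main}) holds, with $N$ of kind 1 or 2, for a smooth projective threefold with orientable real part which maps onto a surface with rational curves as general fibers. This settles the conic bundle case.

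Otherwise $f:Y\to C$ has relative Picard number 1, so that
\begin{enumerate}\setcounter{enumi}{3}
\item $-K_Y$ is $f$-ample and all fibers of $f$ are irreducible over $\R$.
\end{enumerate}
We assume this from now on. By (3), it remains to prove the next theorem.
\end{say}

\begin{thm}\label{dp}
Either every component of $W_M$ is a connected sum of lens spaces, or
$$
W_M\sim B\ \#\ a\R\p^3\ \#\ b(S^1\times S^2)
$$
where $B$ is as in (\ref{main}.2) or (\ref{main}.3).
\end{thm}

\begin{say}[The method]\label{method}{\ }

As in \cite{K4}, we cut $W$ along smooth fibers and study the neighborhood of each singular fiber. The smooth fibers are unions of spheres and tori. If a singular fiber is a surface outside some disjoint balls, this fact alone determines its neighborhood. So only the curves along which the fiber is singular need attention.

In section 2 we show that the real ones are disjoint rational curves on which the dualizing sheaf of the fiber has degree $-1$. An odd degree conflicts with orientability, and so these curves break up into arcs in $W$, with at most one exception per fiber. An Euler characteristic count deals with the exception in section 3. These two sections take the place of the classification in \cite[Secs.\ 2--5]{K4}.

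Section 4 is needed for only one case, which seems to have been overlooked. When the pieces are reassembled, a solid torus may be glued to an interval bundle over a Klein bottle. In \cite[6.3]{K4} the result is taken to be $\R\p^3\#\R\p^3$, but this is so for only one of the gluings; see (\ref{top}) and (\ref{ex.klein}). In general one gets a prism manifold. This is Seifert fibered, hence allowed in (\ref{main}), but one must then show that it is not summed with other lens spaces or prism manifolds. We do so by counting real conics modulo 2. The intermediate statement \cite[1.3]{K4}, which does not list prism manifolds, is not claimed here.
\end{say}

\begin{say}[Earlier work]{\ }

The plan of cutting along smooth fibers, the capping off of inessential curves and the use of the parity of canonical degrees all come from \cite{K4}. Restricting the canonical sheaf to a curve and applying a vanishing theorem is Mori's technique for extremal neighborhoods \cite{Mori}, which is applied to real conic bundles in \cite[Sec.\ 4]{K3}. For Gorenstein surfaces, the fact that the singular curve is a line is part of Reid's classification \cite{Reid}.

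Our count of conics is an algebraic version of the count of Maslov index 2 discs \cite{EP}, which Kim \cite{Kim} applied to real tori. That such discs constrain the fundamental group goes back to Fukaya \cite{Fukaya} and Damian \cite{Damian}. Mangolte and Welschinger \cite{MW} used symplectic field theory to exclude {\it Sol} manifolds from (\ref{main}.3). We recover this in (\ref{sol}).
\end{say}

\begin{defn}[Some 3--manifolds]\label{top}{\ }

We work in the PL category \cite{RS}. A {\it lens space} is any union of two solid tori along their boundaries. Admitting $S^3$ and $S^1\times S^2$ in this way does not affect (\ref{main}). For Seifert fiber spaces see \cite{Scott}.

Let $J_T$ and $J_K$ be the orientable interval bundles over the torus and the Klein bottle. We have
$$
\pi_1(J_K)=\langle \lambda,\mu\mid \lambda\mu\lambda^{-1}=\mu^{-1}\rangle,
$$
and the group of the torus $\partial J_K$ has basis $e_1=\lambda^2$, $e_2=\mu$. The manifold $J_K$ is Seifert fibered over a disc, with two double fibers and general fiber $e_1$.

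Attach to $J_K$ a solid torus with meridian $v=ke_1+ne_2$. For $n=0$ we get $\R\p^3\#\R\p^3$. For $n\neq 0$ the fibration extends, with base $S^2$ and multiplicities $2,2,|n|$. This is a lens space if $|n|=1$, and is called a prism manifold if $|n|\geq 2$.
\end{defn}

\section{The Singular Curves of a Fiber}

\begin{notation}\label{not}
Fix $c\in C(\R)$ and write $f^*c=mZ$ with $Z$ reduced. On a terminal threefold, a $\Q$-Cartier divisor is Cartier wherever the canonical class is \cite[5.1]{Kawamata}. Thus $\omega_Y$ and $\cO_Y(Z)$ are invertible outside a finite set of nonreal points, and they define real line bundles on $Y(\R)$.

We call a real line bundle {\it twisted} along a loop if it is not orientable along it. For instance, $\cO(d)$ is twisted along $\R\p^1$ iff $d$ is odd. Outside a finite set, $w^*\omega_Y$ is the determinant of the cotangent bundle of the orientable manifold $W$. Hence
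\begin{enumerate}
\item $\omega_Y$ is untwisted along every loop which lifts to a loop in $W$.
\end{enumerate}

Set $\Phi:=w^{-1}(Z(\R))$, and let $\Sigma\subset\Phi$ be the preimage of $\sing Z$. Then $\Phi\setminus\Sigma$ is a surface with normal bundle $\cO_Y(Z)$. Finally, for $j=0,1$ set
$$
L_j:=\cO_Y(K_Y+jZ)/\cO_Y(K_Y+(j-1)Z).
$$
These are sheaves on $Z$. Since $Y$ is Cohen--Macaulay, $L_1=\omega_Z$.
\end{notation}

\begin{lem}\label{dual}
Assume that $Z$ is geometrically irreducible. Let $\Gamma\subset\sing Z$ be a reduced curve and $L_{j,\Gamma}:=(L_j|_\Gamma)/(\mbox{\rm torsion})$. Then:
\begin{enumerate}
\item $H^1(L_{1,\Gamma})=0$.
\item $h^1(L_{0,\Gamma})\leq 1$, and if equality holds then $\Phi\setminus\Sigma$ is orientable.
\end{enumerate}
\end{lem}

Proof. We use Kawamata--Viehweg vanishing in the following form \cite[2.70]{KM}: if $D$ is an ample $\Q$-Cartier Weil divisor on $Y$, then $H^i(\cO_Y(-D))=0$ for $i<3$. For a divisor $A$ of large degree on $C$, the divisors $f^*A-K_Y-iZ$ with $|i|\leq 1$ are ample. Twisting by $-f^*A$ does not change $L_j$, so $H^1(L_j)=0$.

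Let $L'$ be the kernel of $L_j\to L_{j,\Gamma}$. The sequence
$$
0\to H^1(L_{j,\Gamma})\to H^2(L')\to H^2(L_j)\to 0
$$
is exact, and duality on $Z$ gives
$$
h^1(L_{j,\Gamma})=\dim\Hom(L',\omega_Z)-\dim\Hom(L_j,\omega_Z).
$$

View a nonzero $u\in\Hom(L',\omega_Z)$ as a rational section of $\cO_Y((1-j)Z)|_Z$. Apart from finitely many points, it is regular away from $\Gamma$. Let $(\cO,\mathfrak m)$ be the local ring of $Z$ at a generic point of $\Gamma$. In a local trivialization, $u\mathfrak m\subset\cO$. The ideal $\mathfrak m$ is not principal, because $Z$ is singular there. So $u\mathfrak m\subset\mathfrak m$, and $u$ is integral over $\cO$.

Thus $u$ is regular in codimension 1 on the normalization of $Z$. Since $\cO_Y(mZ)|_Z$ is trivial, $u^m$ is a regular function on the normalization, hence a nonzero constant. So $u$ has no zeros, and any two such sections are proportional. This shows that $\dim\Hom(L',\omega_Z)\leq 1$.

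For $j=1$ the identity is a nonzero element of $\Hom(L_1,\omega_Z)$, which gives (1). For $j=0$ we get the inequality in (2). If equality holds, then $u$ exists and trivializes the normal bundle of $\Phi\setminus\Sigma$. \qed

\begin{prop}\label{sigma}
Assume that $Z$ is geometrically irreducible. Then $\Sigma$ is a disjoint union of points, arcs and at most one circle. Moreover:
\begin{enumerate}
\item If there is a circle, then $\cO_Y(Z)$ is twisted along it and $\Phi\setminus\Sigma$ is orientable.
\item If $m$ is odd, then there is no circle and $\Phi\setminus\Sigma$ is orientable.
\end{enumerate}
\end{prop}

Proof. Let $\Gamma$ be the union of the irreducible curves in $\sing Z$ which have infinitely many real points, and let $\nu:\tilde\Gamma\to\Gamma$ be the normalization. Consider the line bundle $\tilde L_j:=\nu^*L_j/(\mbox{torsion})$. For suitable $r>0$, its $r$th power injects into the line bundle $\nu^*\cO_Y(r(K_Y+jZ))$. So it has negative degree on every component. There is an exact sequence
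$$
0\to L_{j,\Gamma}\to\nu_*\tilde L_j\to Q_j\to 0,
$$
where $Q_j$ has finite length and is nonzero at every singular point of $\Gamma$ where $L_j$ is invertible.

Take $j=1$. Since $H^0(\tilde L_1)=0$ and $H^1(L_{1,\Gamma})=0$, we get $Q_1=0$ and $H^1(\tilde L_1)=0$. The first equality shows that $\Gamma$ is smooth at its real points. The second, with Riemann--Roch, shows that each component of $\tilde\Gamma$ is a $\p^1$ on which $\tilde L_1$ has degree $-1$. So $\Gamma(\R)$ is a disjoint union of circles, and $\omega_Y(Z)$ is twisted along each of them.

Passing to $W$ can only cut these circles at finitely many points. Hence the components of $\Sigma$ are points, arcs and circles.

Suppose that the real part of a component $\Gamma_1$ remains a circle in $W$. By (\ref{not}.1), $\omega_Y$ is untwisted along it, so $\cO_Y(Z)$ is twisted. Furthermore, $\tilde L_0$ has even negative degree on $\Gamma_1$, so it has nonzero $H^1$ there. Since $H^1(L_{0,\Gamma})$ surjects onto $H^1(\tilde L_0)$, (\ref{dual}.2) shows that there is at most one such $\Gamma_1$ and that $\Phi\setminus\Sigma$ is then orientable.

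If $m$ is odd, the real line bundle $\cO_Y(Z)$ is trivial along $Z(\R)$, because its $m$th power is. This gives (2). \qed

\section{The Neighborhood of a Fiber}

\begin{notation}\label{pieces}
Mark finitely many points of $C(\R)$, including all those with singular fiber and at least two on each circle. Choose a {\it cut point} between any two consecutive marked points. The cut points divide $C(\R)$ into closed arcs. A {\it piece} is a connected component $\Omega$ of the preimage of such an arc in $Y(\R)$. Isolated points are ignored.

Let $mZ$ be the fiber over the marked point of the arc, and set $U:=w^{-1}(\Omega)$. Then $\Omega$ retracts to $\Omega\cap Z(\R)$, and $U$ is a regular neighborhood of $\Phi\cap U$ (cf.\ \cite{Durfee,RS}). Every component of $U$ has nonempty boundary.

The real part of a smooth fiber is 2--sided in $W$, hence orientable. By Comessatti's theorem \cite{Comessatti,K0}, an orientable real part of a Del Pezzo surface is either a single torus or a possibly empty union of spheres. So $\partial U$ consists of spheres and tori, and each torus in it is the entire real fiber over an end of the arc.
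\end{notation}

\begin{lem}\label{handles}
$U$ is obtained by attaching 1--handles to a disjoint union of manifolds of the following kinds.
\begin{enumerate}
\item Balls.
\item Interval bundles over spheres, projective planes, tori and Klein bottles. These occur only if $Z$ is geometrically irreducible. Klein bottles occur only if $\Phi\setminus\Sigma$ is nonorientable.
\item A lens space minus a ball. This occurs only if $Z$ is geometrically irreducible and $\Sigma$ contains a circle.
\end{enumerate}
\end{lem}

Proof. If $Z$ is geometrically reducible, its real points lie on both of its conjugate components. Then $\Phi$ is a graph and $U$ is a union of handlebodies. So assume that $Z$ is geometrically irreducible.

By (\ref{sigma}), a regular neighborhood $V$ of $\Sigma\cap U$ consists of balls and at most one solid torus $V_0$. Let $F$ be the closure of $(\Phi\cap U)\setminus V$. Then $U$ is the union of $V$ and an interval bundle over $F$, attached along annuli around the curves of $\partial F\subset\partial V$.

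Suppose that some of these curves bound discs in $\partial V$. Take an innermost disc, enlarge it to contain the annulus, and push its interior into $V$. Cutting $U$ along this disc splits a ball off $V$ and attaches it to the interval bundle. The effect is to cap off one boundary curve of $F$. The reverse operation is the attachment of a 1--handle. The boundary of the cut manifold still consists of spheres and tori. Repeat this until only essential curves on $\partial V_0$ remain.

If $V_0$ exists, the original curves on $\partial V_0$ were the zero set of a transverse section of $\cO_Y(Z)$. This bundle is twisted along the core of $V_0$, so their sum is nonzero in $H_1(\partial V_0,\Z/2)$. The essential curves are parallel, hence their number is odd. Let $F_0$ be the union of the components of $F$ which still have boundary, and let $U_0$ be the component of the cut manifold containing $V_0$. Then
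$$
\chi(F_0)=\chi(U_0)=\tfrac12\chi(\partial U_0)\geq 0.
$$
By (\ref{sigma}.1), $F_0$ is orientable. It has an odd number of boundary curves, so $\chi(F_0)$ is odd, hence positive. Therefore some component of $F_0$ is a disc. Transfer the interval bundle over this disc to $V_0$, which becomes a lens space minus a ball. Its boundary is a sphere, so we can resume cutting.

We end with a closed surface $F$. The boundaries of the interval bundles consist of spheres and tori, so every component of $F$ has $\chi\geq 0$. \qed

\begin{prop}\label{local}
Fill in the boundary spheres of $U$ with balls. Then each component becomes a connected sum of lens spaces, solid tori and copies of $J_T$ and $J_K$. If $J=J_T$ or $J=J_K$ occurs as a summand, then $\partial U=\partial J$ and
$$
U\sim J\ \#\ a\R\p^3\ \#\ b(S^1\times S^2).
$$
\end{prop}

Proof. Attach the 1--handles of (\ref{handles}) one at a time. No boundary of genus $\geq 2$ can appear, so there are two possibilities. A handle may join a boundary sphere to a different boundary component. After filling in, this forms a connected sum of two components or adds a summand $S^1\times S^2$. Or it may have both ends on the same sphere, which adds a solid torus summand. This proves the first claim.

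Suppose that $m$ is even, and let $t$ be a local parameter at $c$. Near each point of $Z(\R)$ we have $t\circ f=(\mbox{unit})\cdot z^m$. The sign of the unit is constant along the connected set $\Omega\cap Z(\R)$. Hence $\Omega$ lies over only one half of the arc.

If $J_T$ occurs, its boundary tori are the entire real fibers over the two ends of the arc. So $\partial U=\partial J_T$, and $m$ is odd. By (\ref{sigma}.2), $\Sigma$ contains no circle.

If $J_K$ occurs, then $\Phi\setminus\Sigma$ is nonorientable. By (\ref{sigma}), $m$ is even and $\Sigma$ contains no circle. Since $\Omega$ lies over one half of the arc, $\partial U=\partial J_K$.

In both cases $U$ is connected, no other summand has boundary, and (\ref{handles}.3) does not occur. The remaining summands are thus copies of $\R\p^3$ and $S^1\times S^2$. \qed

\begin{say}[Blocks]\label{blocks}{\ }

Now glue the pieces back together. Gluing along spheres forms connected sums or adds copies of $S^1\times S^2$. Gluing along tori assembles the summands with boundary into closed manifolds, which we call {\it blocks}. So every component of $W$ is a connected sum of lens spaces and blocks, and every torus fiber over a cut point lies in a block.

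A block is either a cycle of copies of $J_T$, or a chain of them closed off at each end by a solid torus or by $J_K$. Hence it is one of the following:
\begin{enumerate}
\item a lens space, if both ends are solid tori,
\item a manifold as in (\ref{main}.3), if there is no solid torus,
\item the union of $J_K$ and a solid torus.
\end{enumerate}
\end{say}

\section{Real Conics}

\begin{defn}\label{R}
A {\it conic} on a smooth Del Pezzo surface $S$ is a smooth rational curve $A$ with $-K_S\cdot A=2$. The conics form finitely many base point free pencils, whose singular members consist of two lines, that is, $(-1)$-curves. A real point lying on no line is on exactly one conic of each pencil, and this conic is real iff the pencil is.

Suppose that $T=S(\R)$ is a torus. A real pencil gives a map $T\to\R\p^1$, whose regular fibers have a class $\pm\alpha\in H_1(T,\Z)$. Let $R\subset H_1(T,\Z)$ be the set of those $\alpha\neq 0$ for which an odd number of real pencils have class $\pm\alpha$. It is a finite set of primitive vectors, and $R=-R$.
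\end{defn}

\begin{lem}\label{Rlem}
$R$ contains two independent vectors, and the intersection number of any two vectors of $R$ is at most 4 in absolute value.
\end{lem}

Proof. Set $d=K_S^2$. The torus occurs only for $d=8,6,4,2$, and for each $d$ these surfaces form a single real deformation class \cite[17.3]{DIK}.

Let $A,A'$ be real pencils with classes $\alpha,\alpha'$. The Hodge index theorem gives $d(A+A')^2\leq 16$, so
$$
|\alpha\cdot\alpha'|\leq A\cdot A'\leq 8/d\leq 4.
$$
If $A\cdot A'=8/d$, then $A+A'\equiv-(4/d)K_S$.

If $d\geq 6$, distinct real pencils meet once, so their classes form a basis. Thus all these classes are in $R$. There are at least two real pencils, since $S$ is $\p^1\times\p^1$ or its blow up at a conjugate pair of points.

If $d\leq 4$, there are real pencils $A,A'$ with $|\alpha\cdot\alpha'|=8/d$. Indeed, real pencils and their classes persist in a real deformation, so one example for each $d$ suffices; see (\ref{ex4}) and (\ref{ex2}). Any real pencil with class $\pm\alpha$ meets $A'$ in $8/d$ points. It is therefore numerically equivalent to $-(4/d)K_S-A'$, hence equal to $A$. So $\alpha\in R$, and likewise $\alpha'\in R$. \qed

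\begin{defn}\label{theta}
Let $Y^0\subset Y$ be the complement of the singular fibers and of the lines in the smooth fibers. Call the real points of $Y^0$ {\it general}.

An {\it algebraic path} is a finite succession of arcs with general endpoints, each of which is the restriction of a morphism from a smooth real curve $D$ to $Y$ to an interval $I\subset D(\R)$. A path between general points can be approximated by an algebraic path if it avoids $\sing Y$ or comes from a path in $X(\R)$. To see this, replace it by a polygon in \'etale coordinate charts. Near a cut fiber we take $f$ as one of the coordinates, so that a path in a union of pieces stays in it.

Let $\Omega$ be a union of pieces and $x\in\Omega$ a general point. Each real conic through $x$ in the fiber of $f$ gives a loop in $\Omega$, defined up to orientation. Let $\Theta(x)\subset\pi_1(\Omega,x)$ be the set of those $g\neq 1$ for which an odd number of these loops represent $g^{\pm1}$. Define $\theta(x)\subset H_1(\Omega,\Z)$ in the same way, using homology classes.
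\end{defn}

\begin{prop}\label{move}
Let $\sigma$ be an algebraic path in $\Omega$ from $x$ to $y$. Then $\theta(x)=\theta(y)$. If $\sigma$ avoids $\sing Y$, then transport along $\sigma$ takes $\Theta(x)$ to $\Theta(y)$.
\end{prop}

Proof. We may assume that $\sigma$ is a single arc $I\subset D(\R)$. The pairs consisting of a point of $Y^0$ and a conic through it form a finite \'etale cover of $Y^0$. Pull this back to $D$ and complete it to a finite morphism $D'\to D$ with $D'$ smooth. The preimage $I'$ of $I$ in $D'(\R)$ is a compact 1--manifold. Its boundary points are the real conics through $x$ and through $y$, so the arcs of $I'$ match these conics in pairs.

All but finitely many points of $I'$ carry a conic, which varies continuously. Let $s$ be a local parameter at one of the remaining points. It is enough to show that the loops for small $s>0$ and $s<0$ are homotopic up to orientation, and that the base point can follow $\sigma$ if $\sigma$ avoids $\sing Y$.

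Our conics have a marked point, so they are parametrized by a rational map $\phi:\p^1\times D'\dashrightarrow Y$ under which a section maps to $\sigma$. Blow up real points over $s=0$ until $\phi$ is defined at all real points there. We get a surface $P$ with central fiber $P_0=\sum m_EE$. Each $E$ is a real $\p^1$, and $P_0(\R)$ is a tree of circles. The real fibers of $P$ are connected, map into fibers of $f$ and meet $\sigma$. Hence they map into $\Omega$.

Near $P_0$, the pull back of $\omega_Y^{-1}$ is a line bundle outside finitely many nonreal points. It extends to a line bundle $H$. Since $-K_Y$ is $f$-ample, a power of $H$ is generated by its sections outside these points. So $H\cdot E\geq 0$, with strict inequality if $\phi(E)$ is a curve, and
$$
\sum m_E(H\cdot E)=2. \eqno{(*)}
$$

Collapse those circles of $P_0(\R)$ on which $\phi$ is constant. We get a graph $G$ with a finite map to $\Omega$. As $s\to 0$ from either side, the circles $P_s(\R)$ converge to closed walks $\ell_+$ and $\ell_-$ in $G$. If $m_E=1$, each walk runs exactly once along $E(\R)$.

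The circles $P_s(\R)$ map into smooth fibers, so they lift to $W$. Since $w$ is finite, their limits lift too. Thus $\ell_\pm$ lift to closed walks in the graph $\tilde G:=G\times_{Y(\R)}W$, which is obtained from $G$ by splitting finitely many points. By (\ref{not}.1), a circle with $H\cdot E=1$ does not lift to a cycle of $\tilde G$.

If $G$ is a point there is nothing to prove. Otherwise $(*)$ leaves three cases.

(1) $G$ is a circle with $m_E=1$. Then $\ell_+$ and $\ell_-$ agree up to orientation.

(2) $G$ is a circle with $m_E=2$. Then $H\cdot E=1$, so $\tilde G$ has no cycles and both walks are null homotopic.

(3) $G$ consists of two circles with a common point, and $m_E=H\cdot E=1$ for both. The first circle lifts to a path from a point $p$ to a point $p'\neq p$. A closed walk which takes this path must return from $p'$ to $p$ along the second circle, and this determines its direction there. So $\ell_+$ and $\ell_-$ agree up to orientation and starting point. The starting point is ambiguous only if the base point is the common point of the circles. That point has two preimages in $W$, so it maps to $\sing Y$. \qed

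\section{Proof of the Main Theorem}

By (\ref{red}), we have to prove (\ref{dp}). If every block in $W_M$ is a lens space or $\R\p^3\#\R\p^3$, then we are done by (\ref{blocks}). Otherwise fix a block $B\subset W_M$ which is neither.

\begin{say}[Blocks without a solid torus]\label{case1}{\ }

Suppose that $B$ is as in (\ref{blocks}.2). By (\ref{local}), a piece which contains a part of $B$ is bounded only by tori of $B$, and its other summands are copies of $\R\p^3$ and $S^1\times S^2$. The union of these pieces is therefore a connected component of $Y(\R)$, and it contains $\rho(M)$. Its preimage in $W$ is $B\ \#\ a\R\p^3\ \#\ b(S^1\times S^2)$. This is connected, so it equals $W_M$. \qed
\end{say}

\begin{say}[Prism blocks]\label{case2}{\ }

By (\ref{top}) and (\ref{blocks}), the remaining case is $B=J_K\cup B'$, where $B'$ is a solid torus with meridian $v=ke_1+ne_2$ and $|n|\geq 2$. In particular $B$ is Seifert fibered.

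Let $\Omega_0$ be the piece containing $J_K$, and let $\Omega'$ be the union of all other pieces. By (\ref{local}), $\Omega_0\cap\Omega'$ is the torus $T=\partial J_K$. Fix a general point $x\in T$.

A union of pieces is obtained from its preimage in $W$ by identifying finitely many points. So the fundamental group of each of its components is the free product of a free group and of the groups of the summands. Thus $\pi_1(J_K)$ is a free factor of $\pi_1(\Omega_0,x)$, and $\pi_1(B')\cong\Z$ is a free factor of $\pi_1(\Omega',x)$.

\medskip
{\it Step 1: $v$ is not parallel to a side of the convex hull of $R$.}

In $\Omega_0$ we have $\Theta(x)=R$, since $\pi_1(T)$ injects. Apply (\ref{move}) to an algebraic loop which represents $\lambda$ and avoids $\sing Y$. It shows that $R$ is invariant under $(p,q)\mapsto(p,-q)$, in the basis $e_1,e_2$.

By (\ref{Rlem}), every $(p,q)\in R$ satisfies $2|pq|\leq 4$. Also $(1,2)$ and $(2,-1)$ are not both in $R$, as they have intersection number $\pm5$. Recall that $R$ consists of primitive vectors and has rank 2. Its convex hull is therefore a rectangle with sides parallel to $e_1,e_2$, or the square with vertices $\pm e_1,\pm e_2$. All sides have direction $e_1$, $e_2$ or $e_1\pm e_2$, whereas $v$ is primitive with $|n|\geq 2$.

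\medskip
{\it Step 2: in $\Omega'$, both $\Theta(x)$ and $\theta(x)$ are nonempty subsets of $\pi_1(B')=H_1(B',\Z)$.}

The map $H_1(T,\Z)\to\pi_1(B')\cong\Z$ is $\alpha\mapsto\alpha\cdot v$. An integer $h>0$ lies in $\Theta(x)$, and in $\theta(x)$, iff an odd number of $\alpha\in R$ satisfy $\alpha\cdot v=h$. By Step 1, the maximum of $\alpha\cdot v$ on $R$ is positive and is attained exactly once.

\medskip
{\it Step 3: $W_M$ is connected.}

Every component of $W_M$ contains a general point $y$ over a cut point. Then $y\in\Omega'\cap\rho(M)$. If $y\notin T$, take a path in $M$ from a point over $y$ to a point over $x$. Follow it until its image enters a collar of $T$, and then continue to $x$ inside the collar. After approximation, we get an algebraic path from $y$ to $x$ in $\Omega'$.

By (\ref{move}), $\theta(y)=\theta(x)$. So the component of the real fiber through $y$ carries a nonzero class of the direct summand $H_1(B',\Z)$ of $H_1(\Omega',\Z)$. This component must be a torus, and so it lies in a block. The other blocks contribute other direct summands, hence this block is $B$. Thus every component of $W_M$ contains $B$.

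\medskip
{\it Step 4: there are no further summands over $\Omega'$.}

Let $W'$ be the part of $W_M$ over $\Omega'$. Any $g\in\pi_1(W',x)$ is represented by an algebraic loop which avoids $\sing Y$. By (\ref{move}), $g\Theta(x)g^{-1}=\Theta(x)$. In a free product, an element which conjugates a nontrivial element of a factor into that factor belongs to the factor. By Step 2, it follows that $\pi_1(W')=\pi_1(B')$.

So all other summands of $W'$ are simply connected. A simply connected lens space or block is $S^3$, hence $W'\sim B'$. Adding $w^{-1}(\Omega_0)$ and using (\ref{local}), we get
$$
W_M\sim B\ \#\ a\R\p^3\ \#\ b(S^1\times S^2).
$$
This completes the proof of (\ref{dp}) and of (\ref{main}). \qed
\end{say}

\begin{rem}\label{sol}
In the situation of (\ref{case1}), let $T\subset B$ be a torus fiber. Then $\pi_1(T)$ is normal in $\pi_1(B)$, and conjugation preserves $R$ by (\ref{move}). Since $R$ is finite and has rank 2, $\pi_1(B)$ acts on $\pi_1(T)$ through a finite group. So $B$ is finitely covered by $S^1\times S^1\times S^1$. This gives another proof that $B$ is never a {\it Sol} manifold, as expected in \cite[1.4]{K4} and proved in \cite{MW}.
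\end{rem}

\section{Examples}

The first two examples were used in (\ref{Rlem}). The third is not needed for the proof.

\begin{exmp}\label{ex4}
Let $S\to\p^1\times\p^1$ be the double cover $u^2=g$, where $g$ is a general form of bidegree $(2,2)$ which is positive at all real points. This is a Del Pezzo surface of degree 4. Its real part is an unramified double cover of $\R\p^1\times\R\p^1$. The cover is connected, because $\cO(1,1)$ is twisted along the factors. So $S(\R)$ is a torus. The two projections are conic pencils, and $|\alpha\cdot\alpha'|$ is the degree of the cover, which is 2.
\end{exmp}

\begin{exmp}\label{ex2}
Set $r^2=x^2+y^2$, and let $S\subset\p(1,1,1,2)$ have affine equation
$$
u^2=(r^2-1)(4-r^2)+(x^2+4y^2-4)\,q(x,y),
$$
where $q$ is a small general real quadratic polynomial. The base points of this system of quartics are $(\pm2,0)$ and $(0,\pm1)$, and the quartic with $q=0$ is smooth at them. By Bertini's theorem, $S$ is a smooth Del Pezzo surface of degree 2. Its real part is close to the torus of revolution $(r^2-\frac52)^2+u^2=\frac94$.

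Over the ellipse $x^2+4y^2=4$, the equation becomes $u^2=(\frac32xy)^2$. This gives two real conics on $S$, with real points
$$
x=2\cos t,\quad y=\sin t,\quad r^2-\tfrac52=\tfrac32\cos 2t,\quad u=\pm\tfrac32\sin 2t.
$$
Their classes are $(1,2)$ and $(1,-2)$, so $|\alpha\cdot\alpha'|=4$.
\end{exmp}

\begin{exmp}\label{ex.klein}
The family of quadrics
$$
(1+s)x_0^2+x_1^2=x_2^2+(1-s)x_3^2
$$
has an involution $(x_0:x_1:x_2:x_3,\,s)\mapsto(-x_3:x_2:-x_1:x_0,\,-s)$ with four fixed points, none of them real. The real fibers are tori for $|s|<1$ and spheres for $|s|>1$. The vanishing cycles at $s=\pm1$ have intersection number $\pm2$. So the real part over $|s|\leq 2$ is $\R\p^3$ minus two balls.

In the quotient family, the fiber over $s^2=0$ is double and its real part is a Klein bottle. Over $0\leq s^2\leq 4$, after filling in the boundary sphere, we get a union of $J_K$ and a solid torus. Its fundamental group has order 4, so it is not $\R\p^3\#\R\p^3$.
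\end{exmp}

\end{document}
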